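\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Li}{\mathrm{L}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Ma}{\mathrm{M}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\Ce}{\mathrm{C}}
\newcommand{\No}{\mathrm{N}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\arraystretch}{1.15}

\begin{document}

\title[One class of derangements]{Primitive permutation groups with one class \\ of derangements: a short proof}
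\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burness and Tong-Viet proved that a finite primitive permutation group has exactly one conjugacy class of derangements if and only if it is sharply $2$-transitive, or it is $A_5$ of degree $6$ or $\Li_2(8){:}3$ of degree $28$. We give a shorter proof, which needs neither the O'Nan--Scott theorem nor any machine calculation.
\end{abstract}

\maketitle

\section{Introduction}

Let $G \leqs \mathrm{Sym}(\Omega)$ be transitive, of finite degree $n \geqs 2$, with point stabiliser $H$. The elements of $G$ with no fixed point are called \emph{derangements}. They form a union $\Delta(G)$ of conjugacy classes, and we write $\kappa(G)$ for the number of these classes. Jordan showed that $\Delta(G)$ is never empty. Cameron and Cohen \cite{CC} improved this to $|\Delta(G)| \geqs |G|/n$, a bound attained only by the sharply $2$-transitive groups. Burness and Tong-Viet \cite[Theorem 1]{BT1} found that just two further primitive groups are extremal if one counts classes instead of elements.

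\begin{Theorem}\label{t:main}
A finite primitive group $G$ with point stabiliser $H$ satisfies $\kappa(G)=1$ if and only if one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $G$ is sharply $2$-transitive;
\item[{\rm (ii)}] $(G,H)$ is $(A_5,D_{10})$ or $(\Li_2(8){:}3,D_{18}{:}3)$.
\end{itemize}
\end{Theorem}

Guralnick \cite{Gur} later showed that there are no imprimitive examples. The proof in \cite{BT1} goes through the simple groups family by family. For the groups of Lie type it selects suitable elements, draws on several papers for their maximal overgroups, and estimates the number of their classes. Many groups are left to {\sc Magma} and \textsf{GAP}. That analysis also gives results on $\kappa(G)=2$ and on the growth of $\kappa(G)$, which we do not consider.

Our purpose is to prove Theorem \ref{t:main} more simply, by studying the class $\Delta(G)=x^G$ itself. Every element outside a transitive normal subgroup must fix exactly one point, so such a subgroup contains $\Ce_G(x)$. The reduction to an almost simple group, with socle $S$ say, takes a few lines. We then show that $x$ has prime order $r$. If $S$ is of Lie type, it follows that $\la x \ra$ is a whole maximal torus of $S$. But $x$ is conjugate to all its nontrivial powers, which bounds $r$ in terms of the Weyl group and $|G:S|$. Very few groups have so small a torus.

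\begin{Remark}
We record what is quoted and what is borrowed.
\begin{itemize}
\item[(a)] As in \cite{BT1}, we use the classification of finite simple groups and the basic theory of groups of Lie type \cite{Carter,GLS}. In place of the various overgroup results we quote one theorem of Liebeck, Praeger and Saxl on orders of subgroups (Theorem \ref{t:lps}). We also use Dickson's list of the subgroups of $\Li_2(q)$, and published class and subgroup data for finitely many named groups.
\item[(b)] Giudici \cite{Giu} applied the work of Liebeck, Praeger and Saxl to derangements, and Burness and Covato \cite{BC} applied it to prime graphs. Dividing the problem according to whether $|H|$ and $|G|$ have the same prime divisors is suggested, but not pursued, in \cite[Remark 2.3]{BT2}, a study of derangements of prime power order.
\item[(c)] Lemma \ref{l:basic}(ii) is a known coset argument; see \cite[Lemma 3.3]{GMS}. From \cite{BT1} we take the counting of nontrivial coordinates in a direct power, the use of Jordan's theorem on cycles, and the idea of comparing the number of generators of a torus with its normaliser.
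\end{itemize}
\end{Remark}

Our notation for simple groups is that of \cite{BT1}. Section \ref{s:red} contains the reduction, and Section \ref{s:as} treats the almost simple groups.

\section{A reduction theorem}\label{s:red}

Let $N$ be a transitive normal subgroup of $G$ and let $g \in G$. Each point is fixed by $|N|/n$ elements of the coset $Ng$, so
\begin{equation}\label{e:coset}
\sum_{y \in Ng}|\mathrm{Fix}(y)| = |N|.
\end{equation}

\begin{lemma}\label{l:basic}
Suppose that $\Delta(G)=x^G$, and let $N$ be a transitive normal subgroup of $G$.
\begin{itemize}
\item[{\rm (i)}] $x \in N$, and every generator of $\la x \ra$ lies in $x^G$.
\item[{\rm (ii)}] Every element of $G \setminus N$ fixes exactly one point.
\item[{\rm (iii)}] $\Ce_G(x) \leqs N$.
\item[{\rm (iv)}] If $N$ is nonabelian simple, then $G \setminus N$ contains no involution.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $N$ contains a derangement and the generators of $\la x \ra$ are derangements. So each element outside $N$ fixes a point, and \eqref{e:coset} gives (ii). If such an element commuted with $x$, then $x$ would fix its unique fixed point. This proves (iii).

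For (iv), let $t \in G \setminus N$ be an involution with fixed point $\alpha$, and let $s \in N$ be any involution. Both $s$ and $t$ invert $st$, so both fix the unique fixed point of $st$, which is therefore $\alpha$. Since $N$ is generated by its involutions, it fixes $\alpha$, a contradiction.
\end{proof}

\begin{theorem}\label{t:red}
Every sharply $2$-transitive group has one class of derangements. Any other primitive group with this property is almost simple.
\end{theorem}

\begin{proof}
A sharply $2$-transitive group has $n(n-1)-1-n(n-2)=n-1$ derangements. A nontrivial element of $H$ fixes just one point, so it commutes with none of them. As $|H|=n-1$, they are all conjugate under $H$.

Now let $G$ be primitive with $\Delta(G)=x^G$, and let $N$ be a minimal normal subgroup. If $N$ is abelian then it is regular. Its nontrivial elements are then derangements, so $H$ permutes them transitively and $G$ is $2$-transitive. It is sharply $2$-transitive by Lemma \ref{l:basic}(ii).

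Otherwise $N=S_1 \times \cdots \times S_t$, with each $S_i$ nonabelian simple. If the proper subgroup $K=H \cap N$ projects onto every factor, then each $K \cap S_i$ is normal in $S_i$, so $K \cap S_i=1$ for some $i$. All nontrivial elements of $S_i$ are then derangements, although they do not all have the same order. So we may assume that the projection of $K$ to $S_1$ is proper. Choose $y \in S_1$ in no conjugate of this projection. If $t \geqs 2$ and $1 \neq z \in S_2$, then $y$ and $yz$ are derangements. They have different numbers of nontrivial coordinates, so they are not conjugate. Hence $N$ is simple. Finally, the normal subgroup $\Ce_G(N)$ does not contain $x$, so it is trivial by Lemma \ref{l:basic}(i).
\end{proof}

\section{Almost simple groups}\label{s:as}

We first check the two examples. The derangements for $(A_5,D_{10})$ are the $3$-cycles, which are conjugate. The group $\Li_2(8){:}3 \cong {}^2G_2(3)$ is $2$-transitive on the $28$ cosets of $D_{18}{:}3$. Its two-point stabilisers have order $2$, so they lie in $\Li_2(8)$. Thus an element outside $\Li_2(8)$ fixes at most one point, and so exactly one by \eqref{e:coset}. The derangements in $\Li_2(8)$ are the elements of order $7$, and these form one class of $\Li_2(8){:}3$.

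From now on, $G$ is almost simple and primitive with socle $S$, and $\Delta(G)=x^G$. We must show that $(G,H)$ is one of these two examples.

\subsection{Preliminaries}

Put $k=|G:S|$, and fix a maximal subgroup $M$ of $S$ containing $H \cap S$. We say that $M$ \emph{misses} $y \in S$ if $y^S \cap M$ is empty. Since $S$ is transitive, such an element is a derangement. Therefore
\begin{equation}\label{e:miss}
\mbox{every element missed by $M$ is $G$-conjugate to $x$.}
\end{equation}
In particular, $M$ cannot miss elements of two different orders.

The following is the case of \cite[Corollary 5 and Table 10.7]{LPS} that we need; see also \cite[Theorem 2.2]{BC}.

\begin{theorem}\label{t:lps}
Let $M$ be a maximal subgroup of a finite nonabelian simple group $S$ which is not alternating. If every prime divisor of $|S|$ divides $|M|$, then up to automorphisms of $S$ either $(S,M)$ is in Table {\rm \ref{tab:lps}}, or one of the following holds, where $m \geqs 4$ is even:
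\begin{itemize}
\item[{\rm (a)}] $S=\PO_{2m}^{+}(q)$ and $M$ is the stabiliser of a nonsingular $1$-space;
\item[{\rm (b)}] $S=\Omega_{2m+1}(q)$, $q$ is odd and $M$ is the stabiliser of a hyperplane of minus type;
\item[{\rm (c)}] $S=\Sp_{2m}(q)$, $q$ is even and $M=\mathrm{O}_{2m}^{-}(q)$;
\item[{\rm (d)}] $S=\PSp_4(q)$ and $M$ is the field extension subgroup $\PSp_2(q^2).2$.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\small
$$\begin{array}{lll@{\qquad}lll} \hline
S & M & \mbox{Orders} & S & M & \mbox{Orders} \\ \hline
\Li_6(2) & 2^5{:}\Li_5(2) & 9,63 & \Omega_8^+(2) & 2^6{:}A_8 & 5^*,9 \\
\Un_3(3) & \Li_2(7) & 6,8 & \Omega_8^+(2) & A_9 & 5^*,8 \\
\Un_3(5) & A_7 & 8,10 & G_2(3) & \Li_2(13) & 8,9 \\
\Un_4(2) & 2^4{:}A_5,\ S_6 & 9,12 & {}^2F_4(2)' & \Li_2(25) & 8,10 \\
\Un_4(3) & \Li_3(4),\ A_7 & 8,9 & \Ma_{11} & \Li_2(11) & 4,8 \\
\Un_5(2) & \Li_2(11) & 8,9 & \Ma_{12} & \Ma_{11},\ \Li_2(11) & 3^*,10 \\
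\Un_6(2) & \Ma_{22} & 9,10 & \Ma_{24} & \Ma_{23} & 10,12 \\
\PSp_4(7) & A_7 & 8,25 & \mathrm{Co}_2,\ \mathrm{Co}_3 & \Ma_{23} & 10,12 \\
\Sp_6(2) & S_8 & 3^*,9 & \mathrm{HS},\ \mathrm{McL} & \Ma_{22} & 10,12 \\ \hline
\end{array}$$
\caption{The individual cases in Theorem \ref{t:lps}, with orders of missed elements}
\label{tab:lps}
\end{table}

\begin{proposition}\label{p:prime}
If $S$ is not alternating, then $x$ has prime order $r$, and every element of $S$ of order divisible by $r$ lies in $x^G$.
\end{proposition}

\begin{proof}
By \eqref{e:miss}, it is enough to find a prime dividing $|S|$ but not $|M|$. So we show that in each case of Theorem \ref{t:lps}, $M$ misses elements of two different orders. Table \ref{tab:lps} gives two such orders, read from \cite{Atlas}. An unstarred order occurs in $S$ but not in $M$, and for a starred order $S$ has more classes than $M$.

For (a)--(c), embed $\SL(E)=\SL_m(q)$ in $\Omega_{2m}^{+}(q)$ through its action on $U=E \oplus E^*$, and view $E$ as $(\F_{q^2})^{m/2}$. Let $y \in \SL(E)$ be an $\F_{q^2}$-scalar of order $q+1$, and let $u \in \SL_{m/2}(q^2)$ be a transvection. Then $y$ and $yu$ have no eigenvalue in $\F_q$ on $U$, and their images in $S$ have different orders. In (a), neither fixes a $1$-space. In (b), the only hyperplane fixed by either is $U$, which has plus type. In (c), two invariant quadratic forms with the same polarisation differ by the square of an invariant linear form, which must be zero. So the only such form fixed by $y$ or $yu$ has plus type. In all three cases $M$ misses both elements.

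In (d), an $\F_{q^2}$-semilinear map of $(\F_{q^2})^2$ fixing an $\F_q$-hyperplane pointwise is trivial, since the hyperplane contains an $\F_{q^2}$-line and spans the space. So $M$ misses the image of a transvection $u \in \Sp_2(q) \times 1 < \Sp_4(q)$. If $y \in 1 \times \Sp_2(q)$ has order $q+1$, then $u$ is a power of $uy$, so $M$ also misses the image of $uy$, which has larger order.
\end{proof}

We keep the notation $r=|x|$. The next lemma disposes of the groups that will survive the general arguments.

\begin{lemma}\label{l:table}
The pair $(S,r)$ is not in Table {\rm \ref{tab:small}}.
\end{lemma}

\begin{proof}
In each row $a \neq r$, so $M$ meets every $S$-class of elements of order $a$. This restricts $M$ to the groups shown. (A star indicates that $S$ has nonconjugate subgroups of prime order $a$, so that $a^2$ divides $|M|$.) Here we use the lists of maximal subgroups in \cite{Atlas,Wil}, completed by \cite{DLP} for $\mathbb{M}$, \cite{Kl} for $\PO_8^+(3)$, \cite{Malle} for ${}^2F_4(8)$, \cite{NW} for $F_4(2)$ and \cite{Wil2} for ${}^2E_6(2)$.

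Each group shown misses an element of order $b \neq r$, contrary to \eqref{e:miss}. Indeed, it has no element of order $b$, except that $3^{1+2}{:}2A_4$ has one class of involutions while $\Un_4(2)$ has two.
\end{proof}

\begin{table}[ht]
\small
$$\begin{array}{lllll} \hline
S & r & a & M & b \\ \hline
\Ma_{11} & 5 & 11 & \Li_2(11) & 8 \\
\Ma_{22} & 5 & 11 & \Li_2(11) & 7 \\
\Ma_{24} & 11 & 23 & \Ma_{23},\ \Li_2(23) & 10 \\
\mathrm{J}_1 & 7,11 & 19 & 19{:}6 & 5 \\
\mathrm{J}_2 & 7 & 5^* & A_5 \times D_{10},\ 5^2{:}D_{12} & 4 \\
\mathrm{J}_4 & 23,29 & 43 & 43{:}14 & 3 \\
\mathrm{HS} & 7 & 11 & \Ma_{22},\ \Ma_{11} & 10 \\
\mathrm{Suz} & 11 & 13 & G_2(4),\ \Li_3(3){:}2,\ \Li_2(25) & 14 \\
\mathrm{Co}_2 & 11 & 23 & \Ma_{23} & 10 \\
\mathrm{Fi}_{23} & 17 & 23 & 2^{11}.\Ma_{23},\ \Li_2(23) & 13 \\
\mathrm{Fi}_{24}' & 17 & 29 & 29{:}14 & 3 \\
\mathrm{Th} & 19 & 31 & 2^5.\Li_5(2),\ 31{:}15 & 13 \\
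\mathrm{O'N} & 11 & 31 & \Li_2(31) & 19 \\
\mathbb{M} & 41 & 71 & \Li_2(71) & 59 \\
{}^2F_4(2)' & 13 & 16 & 2.[2^8].5.4;\ \ 2^2.[2^8].S_3 & 3;\ 5 \\ \hline
{}^2B_2(8) & 5,7 & 13 & 13{:}4 & 35/r \\
{}^2B_2(8) & 13 & 5 & 5{:}4 & 7 \\
{}^2G_2(27) & 19 & 37 & 37{:}6 & 13 \\
{}^2F_4(8) & \leqs 37 & 109 & 109{:}12 & 8 \\
G_2(3) & 7 & 13 & \Li_3(3){:}2,\ \Li_2(13) & 9 \\
{}^3D_4(2) & 13 & 7^* & (7 \times \Li_2(7)){:}2,\ 7^2{:}2A_4 & 9 \\
F_4(2) & 13 & 17 & \Sp_8(2) & 16 \\
{}^2E_6(2) & 13 & 19 & \Un_3(8){:}3 & 17 \\ \hline
\Li_3(4) & 3 & 7 & \Li_2(7) & 5 \\
\Un_4(2) & 5 & 9 & 3^{1+2}{:}2A_4;\ \ 3^3{:}S_4 & 2;\ 12 \\
\Un_4(3) & 5 & 7 & \Li_3(4),\ \Un_3(3),\ A_7 & 9 \\
\Un_4(3) & 7 & 9 & 3^4{:}A_6,\ \Un_4(2);\ \ 3^{1+4}{:}4S_4 & 8;\ 5 \\
\Un_6(2) & 7 & 11 & \Un_5(2),\ \Ma_{22} & 10 \\
\Sp_6(2) & 7 & 9 & \Un_4(2){:}2,\ \Li_2(8){:}3 & 15 \\
\Omega_8^+(2) & 7 & 5^* & (A_5 \times A_5){:}2^2 & 9 \\
\PO_8^+(3) & 13 & 5^* & \Omega_8^+(2),\ (A_6 \times A_6){:}2^2 & 14 \\ \hline
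\end{array}$$
\caption{The cases in Lemma \ref{l:table}; semicolons match subgroups with values of $b$}
\label{tab:small}
\end{table}

Now let $S \neq {}^2F_4(2)'$ be of Lie type over $\F_q$, where $q=p^f$ with $p$ prime. We regard $G_2(2)'$ as $\Un_3(3)$. Write $S=O^{p'}(D)$, where $D$ is the group of fixed points of a Steinberg endomorphism of a simple algebraic group $X$ of adjoint type. Let $W$ be the Weyl group and $h$ the Coxeter number of $X$, and put $d=|D:S|$. Recall that $D=ST$ for every maximal torus $T$ of $D$, and that $\Aut(S)=D{:}\Phi$, where $\Phi$ consists of field and graph automorphisms and their products \cite[Theorem 2.5.1]{GLS}. Set
$$w=|\No_S(\la x \ra):\Ce_S(x)|.$$

\begin{lemma}\label{l:torus}
Let $S$ be as above, and not isomorphic to an alternating group or to any $\Li_2(q)$.
\begin{itemize}
\item[{\rm (i)}] $x$ is regular semisimple, and $r \geqs h$. In particular, $r$ is odd.
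\item[{\rm (ii)}] If $T$ is a maximal torus of $D$ and $r$ divides $|T|/d$, then $|T|=dr$.
\item[{\rm (iii)}] $r-1$ divides $wk$, and $w$ divides the order of an element of $W$.
\item[{\rm (iv)}] $k$ divides $|\Phi|$, and $k$ is odd if $d$ is odd.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $r=p$. By Proposition \ref{p:prime}, every nontrivial $p$-element of $S$ is $G$-conjugate both to a regular unipotent element and to a central element of a Sylow $p$-subgroup. So it lies in a unique Sylow $p$-subgroup and is central there. These subgroups are then abelian, which happens only for $\Li_2(q)$.

Thus $x$ is semisimple. It commutes with no element of order $p$ in $S$, so it is regular. The bound $r \geqs h$ holds for any regular semisimple element of order $r$ in $X$. Indeed, let $\zeta$ be a primitive $r$th root of unity and let $c_i$ be the coefficients of the highest root. After conjugation, the simple roots take values $\zeta^{n_i}$ at $x$, with $n_i \geqs 0$ and $\sum c_in_i \leqs r$. Regularity makes all these inequalities strict, so $r>\sum c_i=h-1$. This proves (i).

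In (ii), $T \cap S$ is abelian of order $|T|/d$, so Proposition \ref{p:prime} shows that all its nontrivial elements lie in $x^G$. They are therefore regular, and any root embeds $T \cap S$ in the multiplicative group of a field. Hence $T \cap S$ is cyclic, of order $r$.

By Lemma \ref{l:basic}(i) we have $r-1=|\No_G(\la x \ra):\Ce_G(x)|$, which divides $wk$. Also $\No_S(\la x \ra)$ normalises the maximal torus $\Ce_X(x)^{\circ}$, so the cyclic group that it induces on $\la x \ra$ is a section of $W$. This gives (iii).

Finally, $D=S\,\Ce_D(x)$, so $G \cap D=S$ by Lemma \ref{l:basic}(iii), and $k$ divides $|\Phi|$. If $d$ is odd, then by Sylow's theorem every involution of $\Aut(S)/S$ is conjugate into $S\Phi/S$, so it lifts to an involution of $\Aut(S)$. Hence $k$ is odd by Lemma \ref{l:basic}(iv).
\end{proof}

\subsection{Sporadic groups}

\begin{proposition}
$S$ is neither a sporadic group nor ${}^2F_4(2)'$.
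\end{proposition}

\begin{proof}
By Proposition \ref{p:prime}, no proper multiple of $r$ is an element order in $S$. For ${}^2F_4(2)'$ this gives $r=13$. If $S$ is sporadic, then $\Aut(S)$ is $S$ or a split extension $S{:}2$, so $G=S$ by Lemma \ref{l:basic}(iv). Thus $S$ has exactly one class of elements of order divisible by $r$. The class lists in \cite{Atlas} show that $(S,r)$ is in Table \ref{tab:small}, contrary to Lemma \ref{l:table}.
\end{proof}

\subsection{Alternating groups}

\begin{proposition}
If $S=A_m$, then $(G,H)=(A_5,D_{10})$.
\end{proposition}

\begin{proof}
If $m=5$ then $G=S$ by Lemma \ref{l:basic}(iv). There are two classes of $5$-cycles, so $H$ contains a $5$-cycle and $H=D_{10}$.

Let $m=6$. A subgroup $A_5$ misses elements of orders $3$ and $4$, and a subgroup $S_4$ misses elements of orders $3$ and $5$. So $M=3^2{:}4$ and $10$ divides $n$. As $M$ misses both $S$-classes of elements of order $5$, we have $G \neq S$. But a $2$-element of $G \setminus S$ fixes exactly one point, which forces $n$ to be odd.

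For $m \geqs 7$ we contradict \eqref{e:miss} by finding two cycle types of even permutations that do not occur in $M$. If $M$ is primitive on $\{1,\ldots,m\}$, then it contains no $3$-cycle by Jordan's theorem, and so no element of type $(3,2,2,1^{m-7})$.

Suppose $M$ is transitive and imprimitive, and let $0<i<m/2$. The fixed points of an $(m-i)$-cycle in $M$ form a union of blocks, so $i$ is not coprime to $m$. Take $i=2,4$ if $m$ is odd (so $m \geqs 9$). If $m$ is even, take two values of $i$ coprime to $m$; these exist as $m \geqs 8$.

Finally, suppose $M$ fixes a set of size $j$, where $1 \leqs j \leqs m/2$. For even $m$, take two types $(i,m-i)$ with $i \leqs m/2$ and $i \neq j$. For odd $m$, take $(m)$ together with $(2,2,m-4)$, $(1,3,m-4)$ or $(1,1,m-2)$, according as $j=1$, $j=2$ or $j \geqs 3$.
\end{proof}

From now on we assume that $S$ is not isomorphic to an alternating group.

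\subsection{Exceptional groups}

\begin{proposition}
$S$ is not an exceptional group of Lie type, other than ${}^2G_2(3)' \cong \Li_2(8)$.
\end{proposition}

\begin{proof}
We leave $G_2(2)' \cong \Un_3(3)$ to Proposition \ref{p:lu}. By Lemma \ref{l:torus}, some maximal torus of $D$ has order $dr$, and $r \leqs wk+1$. We show that this puts $(S,r)$ in Table \ref{tab:small}. The largest element orders in the Weyl groups of types $B_2$, $G_2$, $D_4$, $F_4$, $E_6$, $E_7$, $E_8$ are $4$, $6$, $6$, $12$, $12$, $30$, $30$, respectively.

For the following four families $d=1$ and $k$ is an odd divisor of $f$. The orders of the maximal tori give
$$\begin{array}{lll}
{}^2B_2(q),\ q \geqs 8: & q-\sqrt{2q}+1 \leqs r \leqs 4f+1, & \mbox{so } q=8; \\
{}^2G_2(q),\ q \geqs 27: & q-\sqrt{3q}+1 \leqs r \leqs 6f+1, & \mbox{so } (q,r)=(27,19); \\
{}^2F_4(q),\ q \geqs 8: & (\sqrt{q}-1)^4 \leqs r \leqs 12f+1, & \mbox{so } q=8,\ r \leqs 37; \\
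G_2(q),\ q \geqs 3: & q^2 \pm q+1 = r \leqs 6k+1, & \mbox{so } (q,r)=(3,7).
\end{array}$$

In the other families $X$ has rank $\ell \geqs 4$, and
$$(q-1)^{\ell}/d \leqs r \leqs cf+1,$$
where $c=18$ for ${}^3D_4(q)$, $c=12$ for $F_4(q)$, $E_6(q)$ and ${}^2E_6(q)$, and $c=30$ for $E_7(q)$ and $E_8(q)$. For $q \geqs 3$ this allows only ${}^3D_4(3)$ with $r=17$ or $19$, and neither prime divides $|S|$. So $q=2$ and $h \leqs r \leqs c+1$. The pairs $(S,r)$ not in Table \ref{tab:small} are then
$$({}^3D_4(2),7),\quad (E_6(2),13),\quad (E_7(2),19),\quad (E_7(2),31),\quad (E_8(2),31).$$
These groups have maximal tori of orders $7^2$, $7 \cdot 13$, $9 \cdot 19$, $7 \cdot 31$ and $31^2$, respectively, contrary to Lemma \ref{l:torus}(ii).
\end{proof}

\subsection{Classical groups}

\begin{proposition}
If $S=\Li_2(q)$, then $(G,H)=(\Li_2(8){:}3,D_{18}{:}3)$.
\end{proposition}

\begin{proof}
As $S$ is not alternating, $q \neq 4,5,9$. Suppose $q \geqs 11$. By Dickson's list \cite[II.8.27]{Hup}, a maximal subgroup with an element of order $(q+1)/d$ is dihedral of order $2(q+1)/d$, and so has no element of order $(q-1)/d$. Hence $r=(q \pm 1)/d$. A semisimple element is $\Aut(S)$-conjugate to at most $2f$ of its powers, so $(q-1)/d \leqs r \leqs 2f+1$. This is false for $q \geqs 11$.

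If $q=7$ then $G=S$ by Lemma \ref{l:basic}(iv). There are two classes of elements of order $7$, so $M=7{:}3$. But this misses elements of orders $2$ and $4$.

Let $q=8$. The maximal subgroups $2^3{:}7$ and $D_{14}$ miss elements of orders $3$ and $9$, so $M=D_{18}$ and $r=7$. Then $H \cap S$ has elements of orders $2$ and $9$, so it equals $M$. The three $S$-classes of elements of order $7$ are fused in $G$, whence $G=S{:}3$ and $H=D_{18}{:}3$.
\end{proof}

\begin{proposition}\label{p:lu}
If $S \not\cong \Li_2(7)$, then $S \neq \Li_m^{\e}(q)$ for $m \geqs 3$.
\end{proposition}

\begin{proof}
Here $\e=1$ for linear groups and $\e=-1$ for unitary groups, $d=(m,q-\e)$ and $|\Phi|=2f$. Let $j \leqs m$ be the order of $\e q$ modulo $r$.

If $j=1$, apply Lemma \ref{l:torus}(ii) to the diagonal torus. This gives $(q-\e)^{m-1}=dr \leqs (q-\e)^2$, so $m=d=r=q-\e=3$. Then $(S,r)=(\Li_3(4),3)$, which is in Table \ref{tab:small}.

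Suppose $j \geqs 2$. Since all elements of order $r$ lie in $x^G$, we may take $x$ to be the image of an element of order $r$ in a natural subgroup $\SL_j^{\e}(q)$. Its nontrivial eigenvalues have the form $\lambda^{(\e q)^i}$, so $w$ divides $j$, and $r-1$ divides $jk$. As $x$ is regular, $m-j \leqs 1$. Lemma \ref{l:torus}(ii) now gives
$$j=m,\quad r=\frac{q^m-\e^m}{d(q-\e)}, \qquad \mbox{or} \qquad j=m-1,\quad r=\frac{q^{m-1}-\e^{m-1}}{d}.$$

If $m$ is odd, then so are $d$ and $k$. Since $r-1$ is even, $j=m-1$. Thus $(q^{m-1}-1)/d \leqs (m-1)k+1$, where $k$ is an odd divisor of $f$. This holds only for $\Li_3(2) \cong \Li_2(7)$.

If $m$ is even, the inequality $r \leqs 2jf+1$ leaves only $\Li_4(2) \cong A_8$ and the pairs
$$(\Un_4(2),5),\quad (\Un_4(3),5),\quad (\Un_4(3),7),\quad (\Un_6(2),7),\quad (\Un_6(2),11).$$
In the last case $j=5$ and $d=3$, so $jk$ is odd, which is impossible. The others are in Table \ref{tab:small}.
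\end{proof}

\begin{proposition}
$S$ is none of $\PSp_{2m}(q)$ $(m \geqs 2)$, $\Omega_{2m+1}(q)$ $(m \geqs 3$, $q$ odd$)$ and $\PO_{2m}^{\e}(q)$ $(m \geqs 4)$.
\end{proposition}

\begin{proof}
Let $j \leqs m$ be least such that $r$ divides $q^{2j}-1$, and choose $\eta=\pm 1$ so that $r$ divides $q^j-\eta$. We may take $x$ to be the image of an element of order $r$ acting trivially on the orthogonal complement of a nondegenerate $2j$-space. It has at most $2j$ nontrivial eigenvalues, so $w \leqs 2j$ and
\begin{equation}\label{e:bound}
r \leqs 2jk+1.
\end{equation}
Since $x$ is regular, either $j=m$, or $S=\PO_{2m}^{\e}(q)$ and $j=m-1$.

Suppose $j=m$, so $r=(q^m-\eta)/d$. Then $S \neq \PO_8^+(q)$, since that group has $j \leqs 3$. If $S=\PO_{2m}^{\e}(q)$ with $q$ odd, then $k \leqs 2f$ and $r \geqs (q^m-1)/4>4mf+1$, contrary to \eqref{e:bound}. In all other cases $d=(2,q-1)$, and $k \leqs f$ by Lemma \ref{l:torus}(iv). Now \eqref{e:bound} leaves only $\PSp_4(3) \cong \Un_4(2)$ with $r=5$, and $\Sp_6(2)$ with $r=7$.

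Suppose $j=m-1$. Here Lemma \ref{l:torus}(ii) reads
$$\frac{q^j-\eta}{r}\cdot(q-\e\eta)=d.$$
If $q$ is even, both factors are $1$. If $q$ is odd, both are even, so both are $2$. Thus either $q=2$, $k$ is odd and $r=2^j-\e$, or $q=3$ and $r=(3^j-\e)/2$. For $m \geqs 5$ we have $k \leqs 2$, and \eqref{e:bound} fails. For $m=4$, the primality of $r$ gives $(S,r)=(\Omega_8^+(2),7)$ or $(\PO_8^+(3),13)$.

All four surviving pairs are excluded by Lemma \ref{l:table}.
\end{proof}

By the classification of finite simple groups, every possibility for $S$ has been considered. Together with Theorem \ref{t:red}, this proves Theorem \ref{t:main}.

\begin{thebibliography}{99}

\bibitem{BC} T.C. Burness and E. Covato, \emph{On the prime graph of simple groups}, Bull. Aust. Math. Soc. \textbf{91} (2015), 227--240.

\bibitem{BT1} T.C. Burness and H.P. Tong-Viet, \emph{Derangements in primitive permutation groups, with an application to character theory}, Q. J. Math. \textbf{66} (2015), 63--96; arXiv:1403.7666.

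\bibitem{BT2} T.C. Burness and H.P. Tong-Viet, \emph{Primitive permutation groups and derangements of prime power order}, Manuscripta Math. \textbf{150} (2016), 255--291; arXiv:1410.5799.

\bibitem{CC} P.J. Cameron and A.M. Cohen, \emph{On the number of fixed point free elements in a permutation group}, Discrete Math. \textbf{106/107} (1992), 135--138.

\bibitem{Carter} R.W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem{Atlas} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{DLP} H. Dietrich, M. Lee and T. Popiel, \emph{The maximal subgroups of the Monster}, Adv. Math. \textbf{469} (2025), 110214.

\bibitem{Giu} M. Giudici, \emph{Quasiprimitive groups with no fixed point free elements of prime order}, J. London Math. Soc. \textbf{67} (2003), 73--84.

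\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{Gur} R.M. Guralnick, \emph{Conjugacy classes of derangements in finite transitive groups}, Proc. Steklov Inst. Math. \textbf{292} (2016), 112--117.

\bibitem{GMS} R.M. Guralnick, P. M\"uller and J. Saxl, \emph{The rational function analogue of a question of Schur and exceptionality of permutation representations}, Mem. Amer. Math. Soc. \textbf{162} (2003), no. 773.

\bibitem{Hup} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{Kl} P.B. Kleidman, \emph{The maximal subgroups of the finite $8$-dimensional orthogonal groups $P\Omega_8^+(q)$ and of their automorphism groups}, J. Algebra \textbf{110} (1987), 173--242.

\bibitem{LPS} M.W. Liebeck, C.E. Praeger and J. Saxl, \emph{Transitive subgroups of primitive permutation groups}, J. Algebra \textbf{234} (2000), 291--361.

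\bibitem{Malle} G. Malle, \emph{The maximal subgroups of ${}^2F_4(q^2)$}, J. Algebra \textbf{139} (1991), 52--69.

\bibitem{NW} S.P. Norton and R.A. Wilson, \emph{The maximal subgroups of $F_4(2)$ and its automorphism group}, Comm. Algebra \textbf{17} (1989), 2809--2824.

\bibitem{Wil} R.A. Wilson, \emph{The Finite Simple Groups}, Graduate Texts in Math. 251, Springer, 2009.

\bibitem{Wil2} R.A. Wilson, \emph{Maximal subgroups of ${}^2E_6(2)$ and its automorphism groups}, arXiv:1801.08374.

\end{thebibliography}

\end{document}
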